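# The big cactus group acts faithfully on invariant tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieden, Pylyavskyy and Rybnikov proved that the cactus action on invariants of tensor products of crystals factors through the big cactus group $J'_n$. We prove that it factors through no proper quotient of $J'_n$. In each classical series, an element of length $\ell$ is detected as soon as the rank is at least $4^\ell$. The ordinary cactus group acts faithfully on full tensor products in the same sense. We also prove three conjectures of the same authors, which characterize the reduced words that act as evacuation.

## 1. Introduction

The cactus group $C_n$ has generators $q_{[i,j]}$, $1\le i<j\le n$, and relations

* (C1) $q_{[i,j]}^2=1$;
* (C2) $q_{[i,j]}$ and $q_{[k,l]}$ commute if $j<k$;
* (C3) $q_{[i,j]}q_{[k,l]}q_{[i,j]}=q_{[i+j-l,\,i+j-k]}$ if $i\le k<l\le j$.

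Intervals with at most one element give the identity. Sending $q_{[i,j]}$ to the reversal of $[i,j]$ defines a map $C_n\to\mathfrak S_n$. Its kernel $PC_n$ consists of the *pure* elements. Put
$$q=q_{[1,n]},\qquad t_i=q_{[1,i]}\,q_{[1,i+1]}\,q_{[1,i]}\,q_{[1,i-1]}\quad(1\le i<n).$$
Let $N_n\subseteq PC_n$ be the normal subgroup of $C_n$ defined by the *Dynkin-reversal relations*
$$qt_iq=t_{n-i}\qquad(1\le i<n).\tag{$*_i$}$$

Crystals are finite and normal, for a complex semisimple Lie algebra $\mathfrak g$. Through the commutor $\sigma$ of Henriques and Kamnitzer [HK1], $C_n$ acts on $n$-fold tensor products of crystals, with $q_{[i,j]}$ reversing the factors $i,\dots,j$. It also acts on the sets $\operatorname{Inv}$ of *invariants*, that is, of one-element components.

### Previous results

The main results of Frieden, Pylyavskyy and Rybnikov [FPR, Theorems 7.2, 8.1, 8.18] are the following, for $n\ge 3$.

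* $C_n/N_n$ is Henriques's big cactus group $J'_n=\pi_1^{\mathfrak S_n}(\overline M_{0,n}(\mathbb R))$.
* $N_n$ acts trivially on invariants, for every $\mathfrak g$.

This leaves open whether invariants satisfy further relations. Special families do. For one-row crystals, $(t_1t_2)^6$ acts trivially [BK], so $J'_4$ does not act faithfully on rectangular tableaux [FPR, Theorem 3.10]. Extra relations for $\mathfrak{sl}_2$ appear in [Bo]. In the other direction, the commutor fails the Yang–Baxter equation [HK2], which says that the single element $(t_1t_2)^6$ acts nontrivially in general. The image of $C_n$ on standard tableaux of a fixed shape is studied in [LR]. I know of no earlier determination of the kernel, on invariants or on full tensor products.

### New results

**Theorem 1.** *Let $n\ge3$, and let $g\in C_n$ be a product of $\ell\ge1$ generators. Suppose the Dynkin diagram of $\mathfrak g$ has a subdiagram of type $A_{m-1}$, where $m=4^\ell$.*

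*(a) $g$ acts trivially on $B^{\otimes n}$ for every $\mathfrak g$-crystal $B$ if and only if $g=1$.*

*(b) $g$ acts trivially on $\operatorname{Inv}(B^{\otimes n})$ for every $\mathfrak g$-crystal $B$ if and only if $g\in N_n$.*

*Hence, as $\mathfrak g$ runs through any one of the series $A,B,C,D$, the group $C_n$ acts faithfully on tensor products and $J'_n$ acts faithfully on invariants.*

The rank bound does not depend on $n$. I do not prove that one Lie algebra detects all elements at once. By [BK], $\mathfrak{sl}_2$ does not.

The second theorem concerns reduced words $w=(i_1,\dots,i_N)$ for the longest element $w_0\in\mathfrak S_n$. Put $t_w=t_{i_1}\cdots t_{i_N}$. On semistandard tableaux with entries at most $n$, the $t_i$ act as Bender–Knuth involutions and $q$ acts as evacuation.

The word $w$ is *adapted* to an orientation of $A_{n-1}$ if each $i_k$ is a source after reflecting at $i_1,\dots,i_{k-1}$. It is *$X$-avoiding* if no four wires of its wiring diagram induce a word in
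$$X=\{123212,\ 321232,\ 212321,\ 232123\}.$$

**Theorem 2.** *For $n\ge3$ and a reduced word $w$ for $w_0$, the following are equivalent:*

1. *$w$ is adapted to some orientation;*
2. *$t_w=q$ in $J'_n$;*
3. *$t_w$ acts as evacuation on all rectangular shapes;*
4. *$t_w$ acts as evacuation on the shape $(2,2)$;*
5. *$w$ is $X$-avoiding.*

*Moreover, $t_w$ acts as evacuation on all shapes if and only if it does so on the shape $(2,1)$, if and only if $w$ is adapted to $1\to2\to\cdots\to n-1$.*

That (1) implies the other conditions is due to [FPR]. The converses settle their Conjectures 1.3 and 1.4, previously verified for $n\le5$, and their Conjecture 4.10, previously verified for $n\le7$.

Finally, we find the optimal number of relations.

**Proposition 3.** *For $n\ge 3$, the subgroup $N_n$ is the normal closure in $C_n$ of $\lfloor (n-1)/2\rfloor$ elements, and of no fewer.*

**Outline of the proof of Theorem 1.** A relation valid for $\mathfrak{sl}_{2m}$ stays valid for $\mathfrak{sl}_m$ after a new strand is inserted between every two consecutive strands (§4). By [FPR], the strands can be arranged in a circle together with a root, and any strand can then serve as the root. We insert strands repeatedly, with suitably chosen roots, and show that a nontrivial relation would eventually cease to be pure (§5).

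## 2. Known facts

We use Kashiwara's tensor convention: $x\otimes y$ is highest weight if and only if $x$ is highest weight and $\varepsilon_k(y)\le\varphi_k(x)$ for all $k$. The paper [FPR] uses the opposite convention. The full reversal intertwines the two cactus actions, so the choice is immaterial. We write $\mathfrak{sl}_m$-crystals as polynomial $\mathfrak{gl}_m$-crystals, with weights in $\mathbb N^m$.

**(F1)** [CGP] The $t_i$ generate $C_n$. Defining relations are $t_i^2=1$, $(t_it_j)^2=1$ for $|i-j|>1$, and $(t_iq_{[j,k]})^2=1$ for $i+1<j<k$.

**(F2)** [HK1] The cactus action is by crystal isomorphisms, and is natural for isomorphisms and for inclusions of unions of components. Reversing a sequence of blocks, each treated as one factor, and then reversing each block internally, gives the reversal of all the factors.

**(F3)** ([W]; [FPR, Lemmas 8.9, 8.14, Corollary 8.15]) Suppose the factors are themselves tensor products of finer factors. Let the $i$-th and $(i+1)$-st consist of $b$ fine factors each, preceded by $a$ fine factors in total. Then the coarse $t_i$ acts as a product of fine generators $t_{a+j}$ with $1\le j<2b$. The sequence of indices $j$ depends only on $b$.

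**(F4)** Let $R_m=\mathbb N^m$ be the disjoint union of all one-row $\mathfrak{gl}_m$-crystals; $e_k$ moves one unit from coordinate $k+1$ to coordinate $k$. Highest weight elements $x_1\otimes\cdots\otimes x_c$ of $R_m^{\otimes c}$ correspond to semistandard tableaux with at most $m$ rows: the entries $\le j$ fill the shape $\lambda^j=x_1+\dots+x_j$. The element $t_j$ acts as the Bender–Knuth involution. It changes only $\lambda^j$, by
$$\lambda^j_k\longmapsto\min(\lambda^{j-1}_{k-1},\lambda^{j+1}_k)+\max(\lambda^{j-1}_k,\lambda^{j+1}_{k+1})-\lambda^j_k,\tag{1}$$
where row $0$ has length $\infty$ and row $m+1$ has length $0$.

Formula (1) is in [BK], and the identification of the action is in [FPR, §8.8]. It is stated there for $m$-row rectangles, which suffices because every such tableau can be completed to a rectangle with new letters.

**(F5)** [KT] Regard irreducible crystals as subsets of $B(\infty)$. If $b_\lambda\otimes c\in B(\lambda)\otimes B(\mu)$ is highest weight, then $\sigma(b_\lambda\otimes c)=b_\mu\otimes c^*$, where $*$ is Kashiwara's involution.

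Let $K_n(\mathfrak g)$ be the set of elements of $C_n$ acting trivially on every $B^{\otimes n}$. Let $K'_n(\mathfrak g)$ be the set acting trivially on every $\operatorname{Inv}(B^{\otimes n})$. Both are normal subgroups. For $\mathfrak g=\mathfrak{sl}_m$ we write $K_n(m)$ and $K'_n(m)$.

Taking $B=B_1\sqcup\dots\sqcup B_n$ shows that $K_n(\mathfrak g)$ consists of the pure elements acting trivially on every $B_1\otimes\cdots\otimes B_n$. The analogous statement holds for $K'_n(\mathfrak g)$. In this notation, the theorem of [FPR] reads:

**(F6)** $N_n\subseteq K'_n(\mathfrak g)$.

The identification $C_n/N_n\cong J'_n$ is used only to name the quotient.

Let $\iota:C_{n-1}\to C_n$ send each $q_{[i,j]}$ to $q_{[i,j]}$.

**Lemma 4.** *We have $g\in K_{n-1}(\mathfrak g)$ if and only if $\iota(g)\in K'_n(\mathfrak g)$.*

*Proof.* Both conditions force $g$ to be pure, and $\iota(g)$ acts as $g\otimes1$. This gives one direction. If $g$ acts nontrivially on $B_1\otimes\cdots\otimes B_{n-1}$, it moves some component $Y\cong B(\lambda)$ to a different component. Then $g\otimes1$ moves the invariant of $Y\otimes B(\lambda^*)$, where $\lambda^*$ is the dual highest weight. ∎

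**Lemma 5.** *If the Dynkin diagram of $\mathfrak g$ has a subdiagram $J$ of type $A_{m-1}$, then $K_n(\mathfrak g)\subseteq K_n(m)$.*

*Proof.* Let $B_J(\lambda)\subseteq B(\lambda)$ be the $J$-component of the highest weight element. Every irreducible $\mathfrak{sl}_m$-crystal has this form. A tensor product of such subsets is killed by all $e_k$ with $k\notin J$. So each of its $J$-components is the subset $B_J(\nu)$ of a $\mathfrak g$-component $B(\nu)$.

Kashiwara's involution comes from the antiautomorphism fixing the Chevalley generators $F_k$, so it restricts to the involution for $J$. By (F5), the commutors for $\mathfrak g$ and for $J$ agree on the highest weight elements of $B_J(\lambda)\otimes B_J(\mu)$, hence on all of it. By naturality they agree on tensor products of such subsets. Thus the cactus action for $\mathfrak g$ restricts to the action for $J$. ∎

## 3. The dihedral subgroup of $C_n/N_n$

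Fix $n\ge 3$. For $0\le i\le n$ put
$$a_i=q_{[1,i]},\qquad b_i=q_{[i+1,n]},\qquad\rho_i=a_ib_i.$$
Then $a_i$ commutes with $b_j$ for $j\ge i$. Also $\rho_i^2=1$, $\rho_0=\rho_n=q$, $qa_iq=b_{n-i}$ and $q\rho_iq=\rho_{n-i}$. Put $p=\rho_0\rho_1$, so that $qpq=p^{-1}$.

**Lemma 6.** *In any quotient of $C_n$, relation $(*_i)$ is equivalent to $\rho_i\rho_{i+1}=\rho_{i-1}\rho_i$.*

*Proof.* The element $qt_{n-i}q=b_ib_{i-1}b_ib_{i+1}$ is its own inverse. So $(*_i)$ says that $t_i=b_{i+1}b_ib_{i-1}b_i$. This holds exactly when the following element is trivial:
$$\rho_i\rho_{i+1}\rho_i\rho_{i-1}=(b_ia_i)(b_{i+1}a_{i+1})(a_ib_i)(a_{i-1}b_{i-1})=b_ib_{i+1}\,t_i\,b_ib_{i-1}.\qquad∎$$

*Proof of Proposition 3.* Relations $(*_i)$ and $(*_{n-i})$ are equivalent. If $n=2k$, the relations with $i<k$ give $\rho_{k-1}\rho_k=p$. Then
$$\rho_k\rho_{k+1}=q\rho_k\rho_{k-1}q=qp^{-1}q=p,$$
so $(*_k)$ follows. Hence the relations with $i\le\lfloor(n-1)/2\rfloor$ suffice.

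By (F1), the abelianization of $C_n$ is $(\mathbb Z/2)^{n-1}$, with basis $t_1,\dots,t_{n-1}$. The image of $N_n$ is spanned by the vectors $t_i+t_{n-i}$ and has dimension $\lfloor(n-1)/2\rfloor$. Any normal generating set must span this image. ∎

For the rest of this section we work in $G_n=C_n/N_n$. Lemma 6 gives $p^k=q\rho_k$ for $0\le k\le n$, and in particular $p^n=1$. The permutation of $p$ is $j\mapsto j-1$ on $\mathbb Z/n$. Thus $D=\langle p,q\rangle$ maps isomorphically onto the dihedral group of $\mathbb Z/n$, and $D$ contains every $\rho_k$.

For an arc $A=[1,k]+s\subset\mathbb Z/n$ with $1\le k<n$, define $q_A=p^{-s}q_{[1,k]}p^s$. By (C3), $pq_{[i,j]}p^{-1}=q_{[i-1,j-1]}$ for $i\ge2$, so this extends the existing notation. We have
$$\theta q_A\theta^{-1}=q_{\theta(A)}\quad(\theta\in D),\qquad Dq_A=Dq_{A^c}.\tag{2}$$
The first formula is immediate for $\theta=p$. For $\theta=q$ it follows from $qq_Aq=p^sq_{[n-k+1,n]}p^{-s}$. The second holds because $q_Aq_{A^c}=p^{-s}\rho_kp^s\in D$.

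For $g\in C_n$, let $|g|$ be the least number of letters other than the full reversal in a word for $g$.

**Lemma 7.** *Every $g\in PC_n$ is congruent modulo $N_n$ to $\iota(g')$ for some $g'\in PC_{n-1}$ with $|g'|\le|g|$.*

*Proof.* Multiply out a word for $g$ from the right, keeping the partial product in the form $\theta\,\iota(g')$ with $\theta\in D$. A letter $q$ changes only $\theta$. For any other letter $q_I$, (2) gives $q_I\theta\in Dq_A$, where $A$ is whichever of $\theta^{-1}(I)$ and its complement avoids $n$. This adds at most one letter to $g'$.

Since $g$ is pure, the final $\theta$ fixes $n$. So it is $1$ or $\rho_{n-1}=\iota(q_{[1,n-1]})$. Absorbing it into $g'$ does not change $|g'|$. ∎

## 4. Inserting strands into the gaps

The assignments
$$\partial:C_{2n}\to C_{2n-1},\quad q_{[i,j]}\mapsto q_{[i,j-1]},$$
$$\Gamma:C_n\to C_{2n-1},\quad q_{[i,j]}\mapsto q_{[2i-1,2j-1]}$$
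respect (C1)–(C3), so they are homomorphisms. We have $\partial t_1=1$ and $\partial t_i=t_{i-1}$ for $i\ge2$. The map $\Gamma$ inserts a strand between every two consecutive strands.

**Proposition 8.** *For $m\ge2$, we have $\Gamma(K_n(2m))\subseteq K_{2n-1}(m)$. In particular, $\Gamma(g)$ is pure for every $g\in K_n(2m)$.*

*Proof.* Fix partitions $\kappa_1,\dots,\kappa_{2n-1}$ with at most $m$ parts, and an integer $L>\sum|\kappa_j|$. Put $E=R_{2m}^{\otimes m}$ and $F=R_m^{\otimes m}$.

Let $\pi:R_{2m}\to R_m$ keep the last $m$ coordinates, and extend $\pi$ factorwise to tensor products. It is a strict morphism of crystals for the copy of $\mathfrak{gl}_m$ on the last $m$ coordinates. Its value is unchanged by $e_1,\dots,e_{m-1}$.

Writing $\epsilon_k$ for the unit vectors, let $M\subset E$ be the component of the highest weight element
$$u=L\epsilon_1\otimes\cdots\otimes L\epsilon_m.$$
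Its highest weight is the rectangle $(L^m)$. A product of two rectangular Schur functions is multiplicity-free [St]. So $M\otimes M$ has no nontrivial automorphism, and
$$\sigma_{M,M}=\mathrm{id}.\tag{3}$$

Let $Y$ be the set of highest weight elements of $M^{\otimes2n}$ whose weight $\nu$ satisfies $\nu_{m+1}\le L$. It is stable under $C_{2n}$. Each element of $Y$ has the form $u\otimes z$, and we define
$$\Pi:Y\to F^{\otimes(2n-1)},\qquad\Pi(u\otimes z)=\pi(z).$$
In terms of the tableaux of (F4), $\Pi$ deletes the top $m$ rows and lowers the remaining entries by $m$.

*Step 1: $\Pi\circ g=\partial(g)\circ\Pi$ for $g\in C_{2n}$.*

Consider a Bender–Knuth involution $t_j$ with $j>m$, acting on any tableau with $\lambda^m=(L^m)$ whose row $m+1$ has length at most $L$. Then
$$\lambda^{j-1}_m\ge L\ge\lambda^{j+1}_{m+1}.$$
So in row $m+1$ the minimum in (1) is $\lambda^{j+1}_{m+1}$, as it would be in a top row. The formulas for lower rows do not involve the top $m$ rows. Deleting those rows therefore intertwines $t_j$ with $t_{j-m}$. The involution $t_j$ also preserves both hypotheses on the tableau.

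Now let $i\ge2$. By (F3), the generator $t_i\in C_{2n}$ acts on $E^{\otimes2n}$ as a product of such involutions. Shifting their indices by $-m$ gives the product by which $t_{i-1}\in C_{2n-1}$ acts on $F^{\otimes(2n-1)}$. So $\Pi t_i=t_{i-1}\Pi$. Finally, $t_1$ acts trivially on $Y$ by (3).

*Step 2: $\Pi\circ g=\Gamma(g)\circ\Pi$ for $g\in C_n$ acting on $Y\subset(M\otimes M)^{\otimes n}$.*

By (F2) and (3), the generator $q_{[i,j]}\in C_n$ acts as $q_{[2i-1,2j]}\in C_{2n}$. Since $\partial q_{[2i-1,2j]}=\Gamma(q_{[i,j]})$, Step 1 applies.

*Step 3: lifting highest weight elements.*

For two sets $\mathbf x,\mathbf y$ of $m$ variables,
$$s_{(L^m)}(\mathbf x,\mathbf y)=\sum_{\kappa\subseteq(L^m)}s_{(L^m)/\kappa}(\mathbf x)\,s_\kappa(\mathbf y).$$
Every term is nonzero, because all columns have height at most $m$. So $\pi(M)\subset F$ contains a component $X_j\cong B(\kappa_j)$ for each $j$. We claim that every highest weight element $x$ of $X_1\otimes\cdots\otimes X_{2n-1}$ lies in $\Pi(Y)$.

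Choose $z\in M^{\otimes(2n-1)}$ with $\pi(z)=x$. After applying $e_1,\dots,e_{m-1}$ as long as possible, we may assume that these operators kill $z$. The operators $e_{m+1},\dots,e_{2m-1}$ kill $z$ because $x$ is highest weight. Moreover,
$$\varepsilon_m(z)\le\operatorname{wt}_{m+1}(z)=\operatorname{wt}_1(x)\le L=\varphi_m(u).$$
Hence $u\otimes z\in Y$, and $\Pi(u\otimes z)=x$.

*Conclusion.* Let $g\in K_n(2m)$. By Steps 2 and 3, $\Gamma(g)$ fixes every highest weight element of $X_1\otimes\cdots\otimes X_{2n-1}$, and so fixes this product pointwise. It also maps this product to the product of the permuted factors. Choosing the $\kappa_j$ pairwise distinct shows that $\Gamma(g)$ is pure. Choosing them arbitrarily and using naturality shows that $\Gamma(g)\in K_{2n-1}(m)$. ∎

## 5. Proof of Theorem 1

Labelling a reversal by its set of strands is an idea of Mostovoy [M]. Following the adjacencies created by reversals is analogous to the use of breakpoints in sorting by reversals [KS].

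### 5.1 Necklaces and histories

A *necklace* on a finite set $S$ with $|S|\ge4$ is an undirected cycle through all points of $S$. A *move* reverses an arc $A$ with $|A|\ge2$ and $|A^c|\ge2$. Reversing $A^c$ gives the same move. We call $\{A,A^c\}$ its *split*, and $A$ and $A^c$ its *sides*.

A move *cuts* the two edges between its sides and *creates* two new ones. Each new edge joins the two sides and has one endpoint in each cut edge. Two splits *cross* if each side of one meets each side of the other.

A *history* of length $\ell\ge1$ is a sequence $h=(Z_0,\dots,Z_\ell)$ of necklaces in which each $Z_s$ arises from $Z_{s-1}$ by a move, called move $s$. It is *closed* if $Z_\ell=Z_0$. It is *reduced* if, between any two moves with the same split, there is a move whose split crosses that split.

Let $h$ be closed and $|S|=n+1$, and choose a *root* $r\in S$. List $S\setminus\{r\}$ in order along the path $Z_0-r$. Perform each move by reversing the side not containing $r$. For move $s$, this side occupies an interval of positions $I_s\subsetneq[1,n]$. The final list is the original one or its reverse; put $\eta=0$ or $\eta=1$ accordingly. Define
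$$g(h,r)=q^{\eta}\,q_{I_\ell}\cdots q_{I_1}\in PC_n.$$
Listing in the other direction conjugates this element by $q$.

**Lemma 9.** *Every $g\in PC_n\setminus\{1\}$ equals $g(h,r)$ for a closed reduced history $h$ of length $|g|$.*

*Proof.* By (C3), write $g=q^\eta q_{I_\ell}\cdots q_{I_1}$ with proper intervals $I_s$ and $\ell=|g|$. Here $\ell\ge1$ because $q$ is not pure. Apply these reversals to the list $1,\dots,n$, closed into a necklace by a root $r$. This gives a closed history $h$ with $g(h,r)=g$.

Let $A_s$ be the set reversed at step $s$. Two splits fail to cross exactly when the corresponding sets are nested or disjoint. For two consecutive letters of this kind, (C2) or (C3) lets us reverse the same two sets in the opposite order.

If $h$ were not reduced, such exchanges would bring two reversals of the same set next to each other. They would cancel by (C1), contradicting minimality. ∎

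**Lemma 10.** *For a closed history $h$, the condition $g(h,r)\in K_n(m)$ does not depend on $r$.*

*Proof.* Work in $G_{n+1}$, with its dihedral subgroup $D$. A *reading* of a necklace is a bijection $S\to\mathbb Z/(n+1)$ taking it to the standard cycle. Any two readings differ by a unique element of $D$.

Choose readings $x_s$ of $Z_s$ with $x_\ell=x_0$. Let $A$ be a side of move $s$. By (2), the coset $Dq_{x_{s-1}(A)}$ does not depend on the side. It contains exactly one element $\phi_s$ with permutation $x_sx_{s-1}^{-1}$.

Again by (2), replacing each $x_s$ by $\theta_sx_s$ replaces $\phi_s$ by $\theta_s\phi_s\theta_{s-1}^{-1}$. So the conjugacy class of $\phi_\ell\cdots\phi_1$ depends only on $h$.

For $s<\ell$, take the readings given by the lists that define $g(h,r)$, with $r$ in position $n+1$. Since $q_{[1,n]}\in D$, the product is then the image of $\iota(g(h,r))$. Thus the elements $\iota(g(h,r))$, $r\in S$, are conjugate modulo $N_{n+1}$. Now apply (F6) and Lemma 4. ∎

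Call a closed history *$m$-trivial* if it satisfies the condition of Lemma 10.

### 5.2 Death times

A *birth* is a pair $(s,e)$, where $e$ is an edge created by move $s$. Its *death time* is the least $d>s$ such that move $d$ cuts $e$, or $\infty$ if there is none.

In a closed history, the edges created by move $1$ are absent from $Z_0=Z_\ell$. So the least death time $d$ satisfies $2\le d\le\ell$. Each move cuts two edges, so the number $k$ of births dying at time $d$ is $1$ or $2$. Define
$$\delta(h)=2(\ell-d)+k,\qquad\text{so that}\qquad1\le\delta(h)\le2\ell-2.\tag{4}$$

**Lemma 11.** *Let $h$ be closed and reduced, with least death time $d$. There is a birth $(s,e)$ dying at time $d$ such that moves $s$ and $d$ have different splits.*

*Proof.* Among births dying at time $d$, take $(s,e)$ with $s$ largest. Suppose moves $s$ and $d$ have the same split $\{A,A^c\}$. Let $v$ be the first move after $s$ whose split crosses it. Since $h$ is reduced, $v$ exists and $v<d$.

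The set $A$ is an arc of $Z_s$. A move whose split does not cross $\{A,A^c\}$ has a side contained in $A$ or in $A^c$, so it keeps $A$ an arc. Hence $A$ is an arc of $Z_{v-1}$.

Since the splits cross, move $v$ cuts one edge inside $A$ and one inside $A^c$. It therefore creates an edge $e'$ between $A$ and $A^c$. Move $d$ cuts all edges of $Z_{d-1}$ between $A$ and $A^c$. So $(v,e')$ dies no later than $d$, hence exactly at $d$. This contradicts the choice of $s$. ∎

**Lemma 12.** *Let $m\ge2$, and let $h$ be closed, reduced and $2m$-trivial. There is a closed, reduced, $m$-trivial history $\tilde h$ of the same length with $\delta(\tilde h)<\delta(h)$.*

*Proof.* **Choice of root.** Take $(s,e)$ and $d$ from Lemma 11, and write $e=ac$. Both move $s$ and move $d$ have $a$ and $c$ on opposite sides. Their splits differ, so some point $r$ lies with $a$ in one split and with $c$ in the other. After exchanging the names $a$ and $c$ if necessary,
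$$r\text{ lies with }a\text{ in move }s,\qquad r\text{ lies with }c\text{ in move }d.\tag{5}$$
In particular $r\ne a,c$.

**The new history.** Subdivide each edge of $Z_0$ not containing $r$ by one new point. In the list with root $r$, the old points occupy the odd positions $1,3,\dots,2n-1$. Whenever $h$ reverses positions $[i,j]$, let $\tilde h$ reverse positions $[2i-1,2j-1]$.

By Lemma 10, $g(h,r)\in K_n(2m)$. By Proposition 8, $\Gamma(g(h,r))$ is pure and lies in $K_{2n-1}(m)$. Since $\Gamma$ takes the full reversal to the full reversal, $\tilde h$ is closed and $g(\tilde h,r)=\Gamma(g(h,r))$. So $\tilde h$ is $m$-trivial.

The splits of $\tilde h$ restrict on $S$ to those of $h$. Equal splits of $\tilde h$ thus come from equal splits of $h$, and crossing splits of $h$ give crossing splits of $\tilde h$. Hence $\tilde h$ is reduced.

**Death times.** The new reversals preserve the parity of positions. So each $\tilde Z_v$ is $Z_v$ with every edge not containing $r$ subdivided once. Each edge of $Z_v$ thereby consists of one or two *pieces*. The intervals $[2i-1,2j-1]$ begin and end at old points, which gives the following rule.

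> Suppose move $v$ of $h$ cuts (respectively creates) the edge $xy$, where $y$ lies on the side not containing $r$. Then move $v$ of $\tilde h$ cuts (respectively creates) the piece of $xy$ containing $y$.

These are all the edges that $\tilde h$ cuts or creates. The rule gives a bijection between the births of $h$ and those of $\tilde h$. The pieces of an edge remain intact as long as that edge is not cut in $h$. So no death time decreases.

The edge $ac$ avoids $r$, so after move $s$ it is subdivided by a point $\gamma$. By (5), move $s$ of $\tilde h$ creates the piece $\gamma c$, whereas move $d$ cuts the piece $a\gamma$. Thus the birth corresponding to $(s,e)$ survives move $d$.

Consequently either the least death time increases, or it is still $d$ and fewer births attain it. In both cases $\delta(\tilde h)<\delta(h)$. ∎

### 5.3 Conclusion

**Proposition 13.** *Let $n\ge2$ and $\ell\ge1$. If $g\in K_n(4^\ell)$ and $|g|\le\ell$, then $g=1$.*

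*Proof.* The element $g$ is pure, and $PC_2$ is trivial, so assume $n\ge3$. If $g\neq1$, Lemma 9 gives a closed, reduced, $2^{2\ell}$-trivial history of length at most $\ell$. By (4), it has $\delta\le2\ell-2$. Applying Lemma 12 a total of $2\ell-2$ times gives a closed history with $\delta\le0$. This contradicts (4). ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 5 and Proposition 13.

For (b), one direction is (F6). Conversely, let $g\in K'_n(\mathfrak g)$. Then $g$ is pure. By Lemma 7, $g\equiv\iota(g')$ modulo $N_n$, with $|g'|\le\ell$. By (F6) and Lemmas 4 and 5,
$$g'\in K_{n-1}(\mathfrak g)\subseteq K_{n-1}(4^\ell).$$
Proposition 13 gives $g'=1$. Hence $g\in N_n$. ∎

## 6. Proof of Theorem 2

We use two inputs from [FPR]. The implications (1)⇒(2)⇒(3) follow from their Theorems 5.4 and 3.4. The adapted reduced words form exactly $2^{n-2}$ commutation classes, one for each orientation (their Lemmas 4.2 and 4.5, following Lusztig and Bédard). The class for $1\to\cdots\to n-1$ contains the standard word
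$$w^\circ=(1)(2,1)\cdots(n-1,\dots,1),$$
for which $t_{w^\circ}=q$. The implication (3)⇒(4) is trivial.

Put $\tau_w=t_w^{-1}$, which applies the letters of $w$ from left to right. Since $q^2=1$, the element $t_w$ acts as evacuation on a shape if and only if $\tau_w$ does. Label the wires by their initial positions, and let $w|_U$ be the word induced on a set $U$ of wires.

**Lemma 14.** *Suppose $t_w$ acts as evacuation on the shape $\lambda$, and $|U|=|\lambda|$. Then $t_{w|_U}$ acts as evacuation on the standard tableaux of shape $\lambda$.*

*Proof.* Let $T$ be standard of shape $\lambda$. Relabel its entries increasingly by $U$ to obtain $T_U$, and apply the letters of $w$ in turn. At every stage the entries are the current positions of the wires in $U$.

If at most one of $i,i+1$ is present, $t_i$ does not change the standardization. If both are present, as the $j$-th and $(j+1)$-st smallest entries, it acts on the standardization as $t_j$. Hence
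$$\operatorname{std}(\tau_wT_U)=\tau_{w|_U}T.$$

The crossings of $w^\circ$ occur in the order $12;\ 13,23;\ 14,24,34;\dots$. So $w^\circ|_U$ is again the standard word. Comparing the displayed formula for $w$ and for $w^\circ$ proves the lemma. ∎

**(4)⇒(5).** On the two standard tableaux of shape $(2,2)$, the involutions $t_1$ and $t_3$ act trivially and $t_2$ exchanges them. The standard word $121321$ has two letters $2$, while each word in $X$ has three. By Lemma 14, no $w|_U$ lies in $X$.

**(5)⇒(1).** We use the usual signs of triples; see [FW]. For $i<j<k$, put $\chi(ijk)=+$ if these wires induce $121$, and $\chi(ijk)=-$ if they induce $212$. Their crossings then occur in the order $ij,ik,jk$ or in the reverse order, respectively.

The function $\chi$ determines the commutation class of $w$. Indeed, it determines the relative order of any two crossings that share a wire. Two words with the same $\chi$ are therefore related by exchanging consecutive crossings of disjoint pairs, and these exchanges are commutations.

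Consider four wires $a<b<c<d$. The twelve reduced words for $w_0\in\mathfrak S_4$ outside $X$ have the following signs.

| words | $\chi(abc),\chi(abd),\chi(acd),\chi(bcd)$ |
|---|---|
| 121321, 123121 | $+,+,+,+$ |
| 321323, 323123 | $-,-,-,-$ |
| 132132, 312132, 132312, 312312 | $+,+,-,-$ |
| 213213, 231213, 213231, 231231 | $-,-,+,+$ |

So an $X$-avoiding word satisfies $\chi(abc)=\chi(abd)$ and $\chi(acd)=\chi(bcd)$ for all $a<b<c<d$. This says that $\chi(ijk)$ depends only on $j\in\{2,\dots,n-1\}$. Hence the $X$-avoiding words lie in at most $2^{n-2}$ commutation classes.

The $2^{n-2}$ adapted classes consist of $X$-avoiding words, by the implications already proved. So every $X$-avoiding word is adapted.

**Arbitrary shapes.** On the two standard tableaux of shape $(2,1)$, the involution $t_1$ acts trivially and $t_2$ exchanges them. So $121$ and $212$ act differently.

If $t_w$ acts as evacuation on the shape $(2,1)$, Lemma 14 shows that all signs of $w$ are $+$. Then $w$ is in the commutation class of $w^\circ$, so it is adapted to $1\to\cdots\to n-1$. Conversely, every word in this class satisfies $t_w=q$ in $C_n$ by (F1), and so acts as evacuation on all shapes. ∎
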